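\documentclass[twoside, 12pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathptmx}

\theoremstyle{plain}
\newtheorem{Thm}{\sc Theorem}[section]
\newtheorem{Theorem}[Thm]{\sc Theorem}
\newtheorem{Corollary}[Thm]{\sc Corollary}
\newtheorem{Proposition}[Thm]{\sc Proposition}
\newtheorem{Lemma}[Thm]{\sc Lemma}

\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cO}{{\mathcal O}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Killing cohomology of nef line bundles: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Langer's theorem that two powers of Totaro's nef line
bundle have first cohomology which survives on all generically finite covers.
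The proof needs only the restriction sequence of a divisor and the norm of a
section. It works in every characteristic and under weaker assumptions.

We also give an elementary proof of Langer's Frobenius vanishing theorem for
strictly nef line bundles over finite fields.
\end{abstract}

\section*{Introduction}

This note explains in a simple way why finite covers can fail to kill the
cohomology of a nef line bundle. In positive characteristic they do kill the higher
cohomology of semiample line bundles, by a theorem of B.~Bhatt
\cite[Proposition 6.2]{Bh}. Bhatt asked whether nefness is enough over
$\bar\FF_p$ (see \cite[Remark 6.9]{Bh}), and the main theorem of A.~Langer's
paper \cite{La1} answers this negatively. It starts from a curve $D$ on a surface,
constructed by B.~Totaro \cite{To}, such that $L=\cO(D)$ has order $p$ on $D$
and no multiple of $D$ moves. The theorem says that no generically finite cover kills
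$H^1(L^{p-1})$ or $H^1(L^{-p-1})$ (see \cite[Theorem 2.1]{La1}).

Langer's proof, which is the only one we know of, builds a rank $2$ bundle and presents it
in two ways as an extension of line bundles. This requires computing several
cohomology groups and showing that a certain subscheme of codimension $2$ is empty.
Ueno's theorem on the Iitaka dimension is then used to show that both extensions stay
non-split on a cover.

Here we write the two classes down directly, as the obstructions to
extending a trivialization of $L^{\pm p}|_D$ to a global section. If a cover
kills such a class then the trivialization extends on the cover. For $L^{-p}$
this is absurd, and for $L^p$ the norm of the extension moves a multiple of $D$.
This is the whole proof (see Theorem \ref{main} and Corollary \ref{Langer}). It
shows that the assumptions in \cite{La1} on the characteristic, on $H^1(\cO)$,
and on $D$ being reduced and connected can all be dropped.

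The closest earlier arguments are the proofs of \cite[Theorem 2.1]{To}, which
Totaro attributes to Keel, and of \cite[Lemma 4.1]{To}. There one shows that a
multiple of a divisor moves by killing an obstruction of this kind on a cover and applying
Ueno's theorem. For $L^{p-1}$ we use this idea in the contrapositive form, with the classical
norm of a section (see \cite[6.5]{EGA}) in place of Ueno's theorem.

For completeness we also treat the other results of \cite{La1}. The most
substantial one says that Frobenius kills $H^1(X,L^{-1})$ if $L$ is strictly
nef and $X$ is smooth projective of dimension $\ge 2$ over $\bar\FF_p$
(see Theorem \ref{vanishing}). We keep Langer's idea of
finding a repetition among Frobenius pull backs of a rank $2$ extension. The
twist that we use, and the estimate coming from the Hodge index theorem, appear in
X.~Du's paper \cite[Lemma 3.1]{Du}. Both authors then invoke the general boundedness
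theorem for semistable sheaves. We count the bundles by hand, following the classical
method for rank $2$ bundles on surfaces (cf.\ \cite{Ta}), and we observe that a
repetition is already a contradiction. So we do not need the variation of polarization,
the auxiliary covers, or the theorems of Lange--Stuhler, Ueno and Fujita used in
\cite{La1}.

\medskip

Section 1 deals with curves. Section 2 contains the proof of the main theorem and
it is independent of the rest of the paper. In Section 3 we recall how it gives
a nef and big example, and in Section 4 we prove the vanishing theorem.

Varieties are integral and defined over an algebraically closed field $k$.
A \emph{cover} of a complete variety is a generically finite surjective morphism from a
complete variety. Completeness of covers is implicit in \cite{La1} and explicit in
\cite[Theorem 2.2]{La2}. We write $F$ for the absolute Frobenius morphism.

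\section{Degree zero line bundles on curves}

The following is \cite[Theorem 1.1]{La1}, which extends \cite[Example 6.8]{Bh}:

\begin{Theorem}\label{curves}
Let $C$ be a smooth projective curve of genus $\ge 2$ in characteristic $p>0$.
If $M\in\Pic^0(C)$ lies outside a certain countable union of proper closed subsets,
then $H^1(C,M)\to H^1(C',\pi^*M)$ is injective for every cover $\pi:C'\to C$.
\end{Theorem}

We reduce to Frobenius by standard Galois descent (cf.\ \cite[Lemma 5]{Mu} for a
related statement about $H^1(\cO)$).

\begin{Lemma}\label{descent}
If $M\in\Pic^0(C)$ is not torsion, then every class in $H^1(C,M)$ killed by a cover is
killed by a power of $F$.
\end{Lemma}

\begin{proof}
Suppose that an extension $0\to M\to E\to\cO_C\to 0$ splits on $\pi:C'\to C$.
Enlarging the cover, we can assume that $C'$ is smooth and $k(C')/k(C)$ is normal,
with automorphism group $G$. The degree zero line bundle $\pi^*M$ is non-trivial,
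since its norm is $M^{\deg\pi}$. So it has no non-zero sections and the splitting is unique.
It is therefore $G$-invariant and descends to $C'/G$. The map $C'/G\to C$ is
purely inseparable, so it can be identified with a power of $F$ (see
\cite[IV.2.5]{Ha}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
We finish as in \cite{La1}. Raynaud's theorem \cite[Theorem 4.1.1]{Ra} says that
$H^0(C,M\otimes (F_*\cO_C/\cO_C))=0$ for all $M$ outside a proper closed subset
$\Theta\subset\Pic^0(C)$. For such $M$ the map $F^*:H^1(C,M)\to H^1(C,M^p)$ is injective.
By the lemma it is enough that $M$ be non-torsion and that $M^{p^e}\notin\Theta$ for
all $e\ge0$. Multiplication by a positive integer is an isogeny of $\Pic^0(C)$, so this
excludes only countably many proper closed subsets.
\end{proof}

\section{Divisors that do not move}

In this section the characteristic of $k$ is arbitrary, unless stated otherwise.
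Let $X$ be a normal complete variety, let $D\ne 0$ be an effective Cartier
divisor on $X$ and put $L=\cO_X(D)$.

\begin{Theorem}\label{main}
Assume that $L^r|_D\simeq\cO_D$ for some $r\ge1$ and that $L$ is not semiample.
Let $M$ be either $L^{-r-1}$ or $L^{r-1}$. Then there is a class
$\xi\in H^1(X,M)$ such that $\pi^*\xi\ne0$ in $H^1(Y,\pi^*M)$ for every cover
$\pi:Y\to X$.
\end{Theorem}

\begin{proof}
Write $M=L^{m-1}$, where $m=\pm r$. Let $s\in H^0(X,L)$ be the section defining
$D$ and let $u$ be a nowhere vanishing section of $L^m|_D$. We take
$\xi=\delta(u)$, where $\delta$ is the connecting map of
$$0\to L^{m-1}\xrightarrow{\ s\ } L^m\to L^m|_D\to 0 .$$

Let $\pi:Y\to X$ be a cover. As $Y$ is integral and $\pi$ is surjective,
$\pi^*s$ defines a non-empty effective Cartier divisor $D_Y$. So the sequence
stays exact after pulling back to $Y$, and its connecting map sends $\pi^*u$ to
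$\pi^*\xi$. Suppose that $\pi^*\xi=0$. Then $\pi^*u$ extends to a section
$$t\in H^0(Y,\pi^*L^m),$$
which has no zeros on $D_Y$.

Let $m=-r$. Then $t\cdot\pi^*s^r$ is a non-zero regular function on $Y$ vanishing
on $D_Y$. This is impossible, as regular functions on a complete variety are constant.

Let $m=r$. Let $e$ be the degree of $k(Y)/k(X)$ and let $\Nm$ be its norm.
If $U\subset X$ is a non-empty affine open subset, then $\cO_Y(\pi^{-1}U)$ is finite over $\cO_X(U)$
because $\pi$ is proper. Since $\cO_X(U)$ is normal, $\Nm$ maps the first ring into the second.
Being multiplicative, it maps units to units. In local trivializations of $L$ we can thus
take the norm of $t$. As $\Nm(gt)=g^e\Nm(t)$ for $g\in k(X)$,
these local norms glue to a section
$$\Nm(t)\in H^0(X,L^{re}).$$
Its zeros lie in the closed set $\pi(\{t=0\})$, which is disjoint from $D$.
So $\Nm(t)$ and $s^{re}$ have no common zeros. Hence $L$ is semiample, a
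contradiction.
\end{proof}

As a special case we obtain \cite[Theorem 2.1]{La1}. There it is assumed in addition
that $X$ is projective of dimension $\ge2$, that $H^1(X,\cO_X)=0$, and that $D$ is reduced and
connected.

\begin{Corollary}\label{Langer}
Assume that $k$ has characteristic $p>0$, that $L|_D$ has order $p$ in $\Pic D$, and
that $h^0(X,L^n)=1$ for all $n>0$. If $M$ is $L^{-p-1}$ or $L^{p-1}$, then no cover
$\pi:Y\to X$ induces the zero map $H^1(X,M)\to H^1(Y,\pi^*M)$.
\end{Corollary}

\begin{proof}
For $n>0$ every section of $L^n$ is a multiple of $s^n$, so it vanishes on $D$.
Thus $L$ is not semiample and Theorem \ref{main} applies with $r=p$.
\end{proof}

For every prime $p$, Totaro constructed a smooth curve $D$ on a smooth projective surface $X$ over
$\bar\FF_p$ satisfying the assumptions of the corollary (see \cite[Theorem 6.1 and its
proof]{To}). There $D^2=0$, so $L$ is nef, and $L^{p-1}$ answers Bhatt's question.

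\begin{Remark}
For $M=L^{-r-1}$ we used neither normality of $X$ nor the assumption that $L$ is not
semiample. For $M=L^{r-1}$ the latter assumption is necessary in positive
characteristic, by Bhatt's theorem quoted in the introduction. So in this case
the class $\xi$ dies on some cover if and only if $L$ is semiample.
\end{Remark}

\section{A nef and big example}

We recall Langer's deduction of \cite[Proposition 3.1]{La1} from the main theorem.

\begin{Proposition}
Over $\bar\FF_p$ there is a smooth projective $3$-fold $W$ with a nef and big line
bundle $L_W$ such that no finite cover of $W$ kills $H^1(W,L_W)$.
\end{Proposition}

\begin{proof}
Take Totaro's pair $(X,L)$ and an ample line bundle $A$ on $X$. Put
$W=\PP(L^{p-1}\oplus A)$ and $L_W=\cO_W(1)$. This line bundle is nef, and it is big since
$L_W^3=A^2+(p-1)LA>0$. The quotient $L^{p-1}$ defines a section $X\to W$.
Restriction to this section is the projection
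$$H^1(W,L_W)=H^1(X,L^{p-1})\oplus H^1(X,A)\to H^1(X,L^{p-1}).$$
Let $\xi\in H^1(X,L^{p-1})$ be the class from Theorem \ref{main}. If a finite cover $Z\to W$
killed $(\xi,0)$, then a reduced irreducible component of $Z\times_WX$ dominating
$X$ would kill $\xi$.
\end{proof}

\section{Frobenius vanishing over finite fields}

In this section $k=\bar\FF_p$. A line bundle is \emph{strictly nef} if its degree on
each curve is positive. We prove \cite[Theorem 5.1]{La1}:

\begin{Theorem}\label{vanishing}
If $L$ is a strictly nef line bundle on a smooth projective variety $X$ of dimension
$\ge2$ over $\bar\FF_p$, then $(F^n)^*:H^1(X,L^{-1})\to H^1(X,L^{-p^n})$ is zero
for $n\gg0$.
\end{Theorem}

The space $H^1(X,L^{-1})$ is finite dimensional, so it is enough to kill one class
at a time. For surfaces we prove the stronger statement recorded in
\cite[Theorem 2.5]{La2}. We use the Hodge index theorem in the following form: if $A$ is
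ample and $N$ is a $\mathbb Q$-divisor with $NA=0$ and $N^2\ge0$, then $N$ is numerically
trivial (see \cite[V.1.9]{Ha}). We also use that numerically trivial line bundles on a
projective variety over $\bar\FF_p$ are torsion (see \cite[Lemma 2.16]{Ke}).

\begin{Proposition}\label{surface}
Let $L$ be a nef line bundle on a smooth projective surface $X$ over $\bar\FF_p$ such that
$H^0(X,L^m)=0$ for all $m>0$. Then every $\xi\in H^1(X,L^{-1})$ is killed by a
power of $F$.
\end{Proposition}

\begin{proof}
The line bundle $L$ is neither big nor torsion. So $L^2=0$ and $LA>0$ for every ample $A$.

Suppose that $(F^n)^*\xi\ne0$ for all $n\ge1$. Put $a_n=\lfloor p^n/2\rfloor$ and
$b_n=p^n-a_n$. The difference $\epsilon=b_n-a_n\in\{0,1\}$ does not depend on $n$.
The class $(F^n)^*\xi$ defines a non-split extension
\begin{equation}\label{first}
0\to L^{-a_n}\to E_n\to L^{b_n}\to0
\end{equation}
with $\det E_n=L^\epsilon$ and $c_2(E_n)=0$.

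\emph{The bundles $E_n$ are pairwise non-isomorphic.} Indeed, let $m>n$. Then
$L^{-a_m}\subset E_m$. But $\Hom(L^{-a_m},E_n)=0$, since neither $L^{a_m-a_n}$ nor
$L^{a_m+b_n}$ has a non-zero section. We get a contradiction by showing that the $E_n$ fall into
finitely many isomorphism classes.

By Riemann--Roch, for any divisor $A$ the number
$$\chi(E_n(A))=2\chi(\cO_X)+A(A-K_X)+\tfrac{\epsilon}{2}L(2A-K_X)$$
is independent of $n$. Fix a very ample $A$ for which it is positive and for which
$L^\epsilon(2A-K_X)$ has a non-zero section. By Serre duality
$$h^2(E_n(A))=h^0(E_n\otimes L^{-\epsilon}(K_X-A))\le h^0(E_n(A)).$$
Hence $2h^0(E_n(A))\ge\chi(E_n(A))>0$ for all $n$.

Choose a finite field $\FF_q$ over which $X$, $L$, $A$ and $\xi$ are defined. Each
$E_n$ is then defined over $\FF_q$, and we can choose a non-zero section of $E_n(A)$ over
$\FF_q$. Let $B\ge0$ be the divisorial part of its zero scheme and put $M=B-A$. We obtain an
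exact sequence
\begin{equation}\label{second}
0\to\cO_X(M)\to E_n\to I_Z\otimes L^\epsilon(-M)\to0
\end{equation}
defined over $\FF_q$, where $Z$ is a finite subscheme. Put $N=\epsilon L-2M$. Computing
$c_2(E_n)$ from (\ref{second}) gives $M(\epsilon L-M)+\deg Z=0$, that is,
\begin{equation}\label{length}
N^2=4\deg Z\ge0 .
\end{equation}

\emph{We claim that $NA\ge0$.} If the composition $\cO_X(M)\to E_n\to L^{b_n}$ is zero, then
$\cO_X(M)\subset L^{-a_n}$, so $MA\le0$ and the claim holds. Otherwise the composition
vanishes along an effective divisor $G$, and $G\ne0$ because (\ref{first}) does not split.
Then $N\equiv 2G-p^nL$, so $NL=2GL\ge0$. If $NA<0$, choose a rational number $c>0$ with
$(N+cL)A=0$. Since $(N+cL)^2=N^2+2cNL\ge0$, the Hodge index theorem gives
$2G\equiv(p^n-c)L$. So $L^i(-jG)$ is numerically trivial, and hence torsion, for some integers
$i,j>0$. Then a positive power of $L$ has a non-zero section, contrary to our assumption.
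This proves the claim.

The claim says that $BA\le A^2+\frac{\epsilon}{2}LA$, and this bound is independent of $n$.
So there are finitely many possibilities for $B$, since $B$ is determined by its Chow form, a
polynomial of bounded degree over $\FF_q$. The divisor $B$ determines $\deg Z$ by
(\ref{length}). There are finitely many subschemes $Z$ of a given degree $l$ over $\FF_q$,
since the $\FF_q$-model of $X$ has finitely many closed points $x$ of degree $\le l$ and each ring
$\cO_x/\mathfrak m_x^l$ is finite. Finally, for given $B$ and $Z$ the extensions
(\ref{second}) are classified by a finite dimensional $\FF_q$-vector space. Thus the $E_n$ fall into
finitely many isomorphism classes, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanishing}]
By Serre duality and Serre vanishing, for every ample line bundle $P$ on $X$ we have
\begin{equation}\label{Serre}
H^1(X,P^{-p^m})=0\quad\hbox{for } m\gg0 .
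\end{equation}

Let $\dim X=2$. If $L^2>0$, then $L$ is ample by the Nakai--Moishezon criterion and
(\ref{Serre}) applies. If $L^2=0$, then a non-zero section of a positive power of $L$ would
vanish on a non-empty curve of $L$-degree zero. So there is no such section and Proposition
\ref{surface} applies.

Let $\dim X\ge3$ and let $\xi\in H^1(X,L^{-1})$. Choose a smooth irreducible hyperplane section $H$.
By induction, $(F^n)^*\xi$ restricts to zero on $H$ for some $n$. So it is the image of a class
$\eta\in H^1(X,P^{-1})$, where $P=L^{p^n}(H)$. As $L$ is nef, $P$ is ample. By (\ref{Serre})
a power of $F$ kills $\eta$, and therefore a power of $F$ kills $\xi$.
\end{proof}

\end{document}
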